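\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}

\begin{document}
\baselineskip=16pt

\title{On near--MDS codes beyond the Hasse bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E21; 94B05. Secondary 51E22.}}

\begin{abstract}
For every even $q \ge 32$, near--MDS codes of dimension three are constructed that are longer than every elliptic code over $\F_q$. Their length is $q+2\sqrt{2q}+2$ if $q$ is not a square and $q+2\sqrt{q}+3$ otherwise. The corresponding $(n,3)$--arcs of $\PG(2,q)$ consist of a conic, its nucleus, and part of a cubic curve having a cusp at the nucleus. When $q$ is not a square these arcs are shown to be complete.

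\medskip
\noindent\textbf{Keywords:} Near--MDS code, $(n,3)$--arc, hyperoval, cuspidal cubic.
\end{abstract}

\section{Introduction}

An $[n,k,d]_q$ {\em code} is a $k$-dimensional subspace $C$ of $\F_q^n$ in which the least number of non-zero entries of a non-zero vector is $d$. Its {\em dual} $C^\perp$ is the subspace orthogonal to $C$ under the standard inner product. The {\em Singleton defect} $n-k+1-d$ of $C$ is never negative, and the codes for which it vanishes are the {\em MDS codes}. Following Dodunekov and Landjev \cite{DL}, the code $C$ is called {\em near--MDS} if $C$ and $C^\perp$ both have defect one. Such codes can be longer than MDS codes over the same field, and the basic problem about them is to decide how much longer.

Write $\PG(k-1,q)$ for the projective space of $\F_q^k$, with coordinates $X_1,\ldots,X_k$, and $U_1,\ldots,U_k$ for the points given by the standard basis. For $k\ge 3$ the columns of a generator matrix of a near--MDS code represent distinct points of $\PG(k-1,q)$. As in \cite{CCMP}, we call a pointset obtained in this way an {\em NMDS-set}, and we say that it is {\em complete} if no larger NMDS-set contains it. The NMDS-sets of $\PG(2,q)$ spanning the plane are the {\em $(n,3)$--arcs}, that is, the sets of $n>3$ points of which some three but no four are collinear. Their largest size is denoted by $m_3(2,q)$. Thas \cite{Thas} proved that $m_3(2,q)\le 2q+1$ for $q>3$. We refer to \cite{BH} for a survey on these arcs and to \cite{LR} for the problem in arbitrary dimension.

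The best general lower bound on the length has come from elliptic curves. An elliptic code is no longer than the number of rational points of its curve, and so its length obeys the {\em Hasse bound}
\begin{equation}\label{hasse}
n \le q+1+\lfloor 2\sqrt{q}\rfloor .
\end{equation}
For every $q$ some elliptic curve attains this value or misses it by one \cite{W}. This leads to the question whether, apart from small fields, a near--MDS code with $3\le k\le n-3$ can be longer than the longest elliptic code. One approach is to extend an elliptic code, see \cite{G, AGS}. Another is to add points to a conic or to a hyperoval \cite{WH, XFH, FWX, DAP}. The longest families obtained in the second way have length $q+7$ for $q$ odd \cite{DAP}, and length $q+7$ or $q+m+2$ for $q=2^m$, by Fan, Wang and Xu \cite{FWX}. To the best of our knowledge, near--MDS codes with $3\le k\le n-3$ violating \eqref{hasse} have been found over only finitely many fields, mostly by computer, see \cite{BH, Br}.

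In this paper we answer the question in the affirmative. We show that, for $q\ge 32$ even,
\[
m_3(2,q)\ \ge\ \begin{cases}
q+2\sqrt{2q}+2 & \mbox{if $q$ is not a square},\\
q+2\sqrt{q}+3 & \mbox{if $q$ is a square}.
\end{cases}
\]
In particular the Hasse bound does not hold for near--MDS codes even up to an error $o(\sqrt q)$. We obtain nothing for odd $q$ or for $4\le k\le n-4$, and we do not decide whether $\limsup m_3(2,q)/q>1$.

Our configuration has a precedent in the work of Ceria, Cossidente, Marino and Pavese \cite{CCMP} on NMDS-sets of $\PG(3,q)$. In \cite[Lemma 2.1]{CCMP} a conic of even order and a second, non-quadratic, curve are in special position with respect to the nucleus of the conic, and this reduces an incidence question to an additive equation of small degree. We take as second curve a cuspidal cubic, one of the projections of the twisted cubic used in \cite[Section 4]{CCMP}, and we place its cusp at the nucleus. In Section~\ref{sec2} we prove that the chords of the cubic missing the conic are then described by an $\F_2$-bilinear form, whose radical can be made four-dimensional. The NMDS-sets are obtained in Section~\ref{sec3} from the totally isotropic subspaces of this form. In Section~\ref{sec4} they are shown to be complete when $q$ is not a square.

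\section{A conic and a cuspidal cubic of $\PG(2,q)$}\label{sec2}

From now on $q=2^m$ with $m\ge 5$, and $\Tr$ is the trace from $\F_q$ to $\F_2$. Subspaces and dimensions in $\F_q$ are understood over $\F_2$. Recall that $\Tr(x^2)=\Tr(x)$, and that $X^2+X=c$ is solvable in $\F_q$ if and only if $\Tr(c)=0$.

Let $\cC$ be the conic $X_1X_2=X_3^2$. It consists of $U_2$ and of the points $(1,s^2,s)$, $s\in\F_q$, and its nucleus is $U_3$. Every line meets the hyperoval $\cH=\cC\cup\{U_3\}$ in $0$ or $2$ points, and is called {\em external} or {\em secant} accordingly \cite[Chapter 8]{H}. The lines that do not pass through $U_3$ are
\[
\ell_{a,b}:\ X_3=aX_1+bX_2,\qquad a,b\in\F_q .
\]
The following criterion is classical.

\begin{lemma}\label{external}
The line $\ell_{a,b}$ is external if and only if $\Tr(ab)=1$.
\end{lemma}
\begin{proof}
If $b=0$ the line contains $U_2$. If $b\ne0$ it does not, and it contains $(1,s^2,s)$ if and only if $(bs)^2+bs=ab$.
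\end{proof}

\subsection{The chords of the cubic}

Let $g(X)=\alpha X^3+\beta X^2+\gamma X$, where $\alpha,\beta,\gamma\in\F_q$ and $\alpha\neq0$, and consider the cubic curve
\[
\cD:\ X_1^2X_3=\alpha X_2^3+\beta X_1X_2^2+\gamma X_1^2X_2 .
\]
It has a cusp at $U_3$, and its other points in $\PG(2,q)$ are $P_t=(1,t,g(t))$, $t\in\F_q$. A line through $U_3$ contains at most one of the points $P_t$, and any other line contains at most three. Put $z=\beta/\alpha$ and, for $t,u\in\F_q$,
\[
a(t,u)=tu\big(\alpha(t+u)+\beta\big),\qquad
b(t,u)=\alpha(t^2+tu+u^2)+\beta(t+u)+\gamma .
\]
Expanding the right-hand side, one checks that
\begin{equation}\label{factor}
g(X)+b(t,u)X+a(t,u)=\alpha(X+t)(X+u)(X+t+u+z).
\end{equation}
Hence, for $t\ne u$, the line $P_tP_u$ is $\ell_{a(t,u),b(t,u)}$, and three distinct points $P_t,P_u,P_v$ are collinear if and only if $t+u+v=z$. Define
\[
B(t,u)=\Tr\big(a(t,u)\,b(t,u)\big),\qquad t,u\in\F_q .
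\]

\begin{prop}\label{form}
The map $B$ is a symmetric $\F_2$-bilinear form on $\F_q$, and
\begin{enumerate}
\item for $t\ne u$, the line $P_tP_u$ is external if and only if $B(t,u)=1$;
\item $B(t,z)=B(t,t)$ for every $t\in\F_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $r=t+u$, $p=tu$ and $\delta=\alpha\gamma+\beta^2$. Then
\begin{align*}
a(t,u)\,b(t,u)&=p(\alpha r+\beta)\big(\alpha(r^2+p)+\beta r+\gamma\big)\\
&=\alpha^2pr(r^2+p)+\delta pr+\alpha\beta p^2+\beta\gamma p .
\end{align*}
Since $r(r^2+p)=t^3+u^3$, we get
\begin{equation}\label{product}
a(t,u)\,b(t,u)=\alpha^2(t^4u+tu^4)+\delta(t^2u+tu^2)+\alpha\beta\, t^2u^2+\beta\gamma\, tu .
\end{equation}
This polynomial is symmetric, and in each of its terms the exponents of $t$ and $u$ are powers of $2$. Thus $B$ is symmetric and bilinear. Statement 1 follows from Lemma~\ref{external}. For statement 2, note that $\alpha z=\beta$ gives $a(t,z)=\beta t^2=a(t,t)$ and $b(t,z)=\alpha t^2+\gamma=b(t,t)$.
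\end{proof}

Let $R=\{t\in\F_q \mid B(t,u)=0 \mbox{ for all } u\in\F_q\}$ be the radical of $B$. As is usual for trace forms, see for instance \cite{GV}, it is the set of roots in $\F_q$ of an additive polynomial.

\begin{lemma}\label{radical}
The following hold.
\begin{enumerate}
\item $\dim R\le4$.
\item If $P_t\in\cC$, then $t\in R$.
\item If $z\in R$, then $P_z\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varepsilon=\alpha\beta+\beta^2\gamma^2$. Raising each term of \eqref{product} to a suitable power of $2$, we find $B(t,u)=\Tr(L(t)u^4)$, where
\[
L(t)=\alpha^8t^{16}+\delta^4t^8+\varepsilon^2t^4+\delta^2t^2+\alpha^2t .
\]
Hence $R$ consists of roots of $L$, and $|R|\le16$.

If $P_t\in\cC$, then no line through $P_t$ is external. By Proposition~\ref{form} the linear map $u\mapsto B(t,u)$ vanishes at the $q-1>q/2$ elements $u\neq t$, so it is zero.

Finally, $B(t,z)=B(t,t)=\Tr(\alpha\beta t^4+\beta\gamma t^2)=\Tr(\varepsilon t^4)$ for all $t$, so $z\in R$ forces $\varepsilon=0$. Since $g(z)=\gamma z$, we then have $g(z)^2+z=\varepsilon/\alpha^2=0$, that is, $P_z\in\cC$.
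\end{proof}

\subsection{Cubics meeting the conic in six points}

In view of Lemma~\ref{radical}, the radical is large when $\cD$ shares many points with $\cC$. Call a $6$-subset $S$ of $\F_q$ {\em balanced} if
\[
\sum_{s\in S}s=\sum_{s\in S}s^3=0 .
\]
These sets are the supports of the words of weight six in the extended binary double-error-correcting BCH code. A translate $S+c$ of a balanced set is balanced, because $\sum(s+c)^3=\sum s^3+c(\sum s)^2+c^2\sum s$. By Newton's identities, the first and third elementary symmetric functions of a balanced set vanish, so that
\begin{equation}\label{sextic}
f_S(X):=\prod_{s\in S}(X+s)=X^6+e_2X^4+e_4X^2+e_5X+e_6 .
\end{equation}
Here $e_5\ne0$, since $f_S'=e_5$ and the roots of $f_S$ are simple. We say that a balanced set $S$ is {\em special} if $\sqrt{e_2}\in S$. The coefficient of $X^4$ in $f_{S+c}(X)=f_S(X+c)$ is $e_2+c^2$. Hence $S+c$ is special if and only if $S$ is.

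\begin{lemma}\label{count}
Balanced sets exist. If $q\ge64$, then not all of them are special.
\end{lemma}
\begin{proof}
Let $N=\binom q3$, and map a $3$-subset $A$ of $\F_q$ to $\left(\sum_{s\in A}s,\sum_{s\in A}s^3\right)\in\F_q^2$. By the Cauchy--Schwarz inequality, at least $N^2/q^2-N$ ordered pairs of distinct $3$-subsets have equal images. The symmetric difference $D$ of such a pair has size $2$, $4$ or $6$, and $\sum_{s\in D}s=\sum_{s\in D}s^3=0$. The first equation excludes $|D|=2$. If $D=\{s_1,s_2,s_3,s_4\}$, then $s_4=s_1+s_2+s_3$ and
\[
\sum_{s\in D}s^3=(s_1+s_2)(s_1+s_3)(s_2+s_3)\neq0,
\]
a contradiction. Therefore $D$ is a balanced set. Each balanced set arises from at most $\binom63=20$ ordered pairs, so there are at least
\[
\frac{N}{20}\left(\frac N{q^2}-1\right)
\]
of them. This number is positive, since $q\ge32$.

Now let $S$ be special and put $c=\sqrt{e_2}$. Then $f_S(X+c)=X(X^5+\lambda X+\mu)$ for some $\lambda,\mu\in\F_q$, and any two distinct roots of $X^5+\lambda X+\mu$ determine $\lambda$ and $\mu$. Hence $S$ is determined by $c$ together with any one of the ten $2$-subsets of $S\setminus\{c\}$. It follows that there are at most $\frac{q}{10}\binom{q-1}{2}=\frac{6N}{20}$ special sets. If $q\ge64$, then $N/q^2=(q-1)(q-2)/(6q)>7$, and the second claim follows.
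\end{proof}

\begin{prop}\label{choice}
The polynomial $g$ can be chosen so that $\dim R=4$ and $z\notin R$.
\end{prop}
\begin{proof}
By Lemma~\ref{count} there is a balanced set $S$, which we take to be non-special if $q\ge64$. After a translation, $S=\{0,s_1,\ldots,s_5\}$, so that $e_6=0$ in \eqref{sextic}. Let
\[
g(X)=e_5^{-1}(X^3+e_2X^2+e_4X).
\]
Then $g(X^2)+X=e_5^{-1}f_S(X)$, and therefore $P_{s^2}\in\cC$ if and only if $s\in S$.

The elements $s_1,\ldots,s_5$ are distinct and non-zero, so no one or two of them sum to zero. Since all five sum to zero, no three or four of them do. Hence $s_1,\ldots,s_4$ are linearly independent, and so are their squares. By statements 1 and 2 of Lemma~\ref{radical}, $\dim R=4$.

Suppose that $z\in R$. If $q\ge64$, then $z=e_2$ and statement 3 of Lemma~\ref{radical} give $\sqrt{e_2}\in S$, against the choice of $S$. If $q=32$, then $B$ is alternating by statement 2 of Proposition~\ref{form}, and it has rank $m-4=1$. This is impossible, since an alternating form has even rank.
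\end{proof}

\section{NMDS-sets containing a hyperoval of $\PG(2,q)$}\label{sec3}

In this section we enlarge $\cH$ by points of $\cD$. The sets that can be added to $\cH$ are described in the next lemma. They are an analogue of the exterior sets of a conic, studied for $q$ odd in \cite{BSW}, and the same observation underlies the constructions from hyperovals in \cite{XFH, FWX}.

\begin{lemma}\label{union}
Let $\cT$ be a non-empty pointset of $\PG(2,q)$ disjoint from $\cH$. Then $\cH\cup\cT$ is an NMDS-set if and only if no four points of $\cT$ are collinear and every line joining two points of $\cT$ is external.
\end{lemma}
\begin{proof}
No four points of $\cH\cup\cT$ are collinear exactly when every secant line has at most one point of $\cT$ and every external line has at most three. In this case a line joining a point of $\cT$ and a point of $\cH$ has three points of $\cH\cup\cT$.
\end{proof}

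For the rest of the paper $g$ is as in Proposition~\ref{choice}, and $\perp$ denotes orthogonality with respect to $B$. If $V$ is a subspace containing $R$, then $\dim V^\perp=m+4-\dim V$. Let $W$ be any maximal totally isotropic subspace, that is, a subspace that is maximal subject to $B(w,w')=0$ for all $w,w'\in W$. Clearly $R\subseteq W$.

\begin{lemma}\label{isotropic}
We have $W\subseteq z^\perp$. Moreover,
\begin{enumerate}
\item if $m$ is odd, then $B(z,z)=1$, $\dim W=(m+3)/2$ and $W^\perp=W\cup(z+W)$;
\item if $m$ is even, then $z\in W$ and $\dim W=(m+4)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $z\notin R$, the subspace $E=z^\perp$ has dimension $m-1$ and $E^\perp=R+\langle z\rangle$. By Proposition~\ref{form}, $E=\{t\in\F_q \mid B(t,t)=0\}$. Hence $B$ is alternating on $E$, and $W$ is a maximal totally isotropic subspace of $E$. If $\rho$ is the dimension of the radical $E\cap E^\perp$ of this alternating form, then $m-1-\rho$ is even, $W$ contains $E\cap E^\perp$, and $\dim W=(m-1+\rho)/2$.

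If $B(z,z)=1$, then $E\cap E^\perp=R$, so $\rho=4$ and $m$ is odd. If $B(z,z)=0$, then $E\cap E^\perp=R+\langle z\rangle$, so $\rho=5$, $z\in W$ and $m$ is even. This gives the dimension of $W$ in both cases. For $m$ odd we have $\dim W^\perp=\dim W+1$ and $z\in W^\perp\setminus W$, whence $W^\perp=W\cup(z+W)$.
\end{proof}

\begin{theorem}\label{odd}
Let $q=2^m$, with $m\ge5$ odd. Then
\[
\cX=\cH\cup\{P_t \mid t\in z+W\}
\]
is an NMDS-set of $\PG(2,q)$ of size $q+2\sqrt{2q}+2$.
\end{theorem}
\begin{proof}
Let $\cT=\{P_t \mid t\in z+W\}$. By Lemma~\ref{isotropic}, $|\cT|=2^{(m+3)/2}=2\sqrt{2q}$ and
\[
B(z+w,z+w')=B(z,z)=1\qquad\mbox{for all } w,w'\in W .
\]
In particular $z+W$ is disjoint from $R$, so $\cT$ is disjoint from $\cH$ by Lemma~\ref{radical}. By Proposition~\ref{form} every line joining two points of $\cT$ is external. No four of the points $P_t$ are collinear, and Lemma~\ref{union} applies.
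\end{proof}

\begin{theorem}\label{even}
Let $q=2^m$, with $m\ge6$ even. Let $v\in\F_q\setminus z^\perp$ and $W_0=W\cap v^\perp$. Then
\[
\cH\cup\{P_t \mid t\in v+W_0\}\cup\{P_z\}
\]
is an NMDS-set of $\PG(2,q)$ of size $q+2\sqrt{q}+3$.
\end{theorem}
\begin{proof}
We have $B(v,v)=B(v,z)=1$ and $z\in W$. Hence $W_0$ is a hyperplane of $W$, and $|W_0|=2^{(m+2)/2}=2\sqrt q$. For all $w,w'\in W_0$,
\[
B(v+w,v+w')=B(v,v)=1,\qquad B(v+w,z)=B(v,z)=1 .
\]
Since $B(z,z)=0$, the element $z$ is not in $v+W_0$. Thus $(v+W_0)\cup\{z\}$ has $2\sqrt q+1$ elements, none of them in $R$, and $B$ takes the value $1$ on any two distinct ones. We conclude as in the proof of Theorem~\ref{odd}.
\end{proof}

In terms of codes we have proved the following.

\begin{cor}
For every even $q\ge32$ there are near--MDS codes with parameters $[n,3,n-3]_q$ and $[n,n-3,3]_q$ such that $n>q+1+2\sqrt q$. Moreover
\[
\limsup_{q\to\infty}\frac{m_3(2,q)-q}{\sqrt q}\ \ge\ 2\sqrt2 .
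\]
\end{cor}

\begin{remark}
For $q=128$, $512$ and $2048$, Theorem~\ref{odd} gives codes of length $162$, $578$ and $2178$, while the right-hand side of \eqref{hasse} equals $151$, $558$ and $2139$.
\end{remark}

\begin{remark}
If $5$ divides $m$, then the roots of $X(X^5+X^3+1)$ form a balanced set that is not special, and one may take $g(X)=X^3+X^2$. For $q=32$ this gives $L(t)=\Tr(t)$, so that $B(t,u)=\Tr(t)\Tr(u)$. The resulting $(50,3)$--arc consists of $\cH$ and the sixteen points $(1,t,t^3+t^2)$ with $\Tr(t)=1$.
\end{remark}

\section{Complete NMDS-sets of $\PG(2,q)$}\label{sec4}

In this section $m$ is odd, and we prove that no point can be added to the set $\cX$ of Theorem~\ref{odd}. Let $\chi(x)=(-1)^{\Tr(x)}$. We use the bounds of Weil and of Carlitz and Uchiyama \cite{CU}, see also \cite[Theorems 5.38 and 5.45]{LN}: for $c,\lambda\in\F_q$ with $c\ne0$,
\begin{equation}\label{weil}
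\Big|\sum_{u\in\F_q}\chi(cu^3+\lambda u)\Big|\le2\sqrt q,\qquad
\Big|\sum_{u\in\F_q\setminus\{0\}}\chi(cu^{-1}+\lambda u)\Big|\le2\sqrt q .
\end{equation}
A function $\F_q\to\F_2$ is {\em affine} if it is the sum of an additive function and a constant.

\begin{lemma}\label{coset}
Let $Y$ be a coset of a subspace of $\F_q$ and let $c\in\F_q\setminus\{0\}$. Let $\varphi(u)=cu^3$, or let $\varphi(u)=cu^{-1}$ and $0\notin Y$. If $\Tr(\varphi(u))$ agrees on $Y$ with an affine function, then $|Y|\le2\sqrt q$.
\end{lemma}
\begin{proof}
By hypothesis $\chi(\varphi(u)+\lambda u)$ is constant on $Y$ for some $\lambda\in\F_q$. Write $Y=y+V$, with $V$ a subspace, and let $V^\circ=\{\mu\in\F_q \mid \Tr(\mu v)=0 \mbox{ for all } v\in V\}$. The characteristic function of $Y$ is $u\mapsto|V^\circ|^{-1}\sum_{\mu\in V^\circ}\chi(\mu(u+y))$. Hence
\[
|Y|=\Big|\sum_{u\in Y}\chi(\varphi(u)+\lambda u)\Big|
\le\frac1{|V^\circ|}\sum_{\mu\in V^\circ}\Big|\sum_u\chi\big(\varphi(u)+(\lambda+\mu)u\big)\Big|,
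\]
where the inner sum runs over the domain of $\varphi$. The claim follows from \eqref{weil}.
\end{proof}

\begin{theorem}
Let $q=2^m$, with $m\ge5$ odd. The set $\cX$ of Theorem~\ref{odd} is a complete NMDS-set of $\PG(2,q)$.
\end{theorem}
\begin{proof}
Suppose that $\cX\cup\{Q\}$ is an NMDS-set for some $Q\notin\cX$. By Lemma~\ref{union} the line $QP_t$ is external for every $t\in z+W$. We distinguish three cases.

Let $Q=P_x$, where $x\notin z+W$. Then $B(x,z+w)=1$ for all $w\in W$, so $B(x,z)=1$ and $x\in W^\perp$. By Lemma~\ref{isotropic} we get $x\in W\subseteq z^\perp$, a contradiction.

Let $Q$ lie on the line $X_1=0$. Since $Q\neq U_2,U_3$, we have $Q=(0,1,b)$ with $b\ne0$, and $QP_t=\ell_{a,b}$ with $a=g(t)+bt$. By Lemma~\ref{external},
\[
1=\Tr(\alpha b\,t^3)+\Tr\big(\beta b\,t^2+(\gamma+b)b\,t\big)\qquad\mbox{for all } t\in z+W .
\]
The last summand is additive in $t$. Lemma~\ref{coset} gives $|W|\le2\sqrt q$, whereas $|W|=2\sqrt{2q}$.

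Finally, let $Q=(1,x,y)$ with $\kappa=g(x)+y\neq0$. Since $Q\notin\cC$, also $\eta=y+\sqrt x$ is non-zero. An external line does not pass through $U_3$, so $x\notin z+W$. For $t\in z+W$ we have $QP_t=\ell_{a,b}$, where
\[
b=\frac{g(t)+y}{t+x}=b(t,x)+\frac{\kappa}{t+x},\qquad a=y+bx .
\]
By Lemma~\ref{external},
\[
1=\Tr(by+b^2x)=\Tr(\eta b)=\Tr\Big(\frac{\eta\kappa}{t+x}\Big)+\Tr\big(\eta\, b(t,x)\big).
\]
As $b(t,x)=\alpha t^2+(\alpha x+\beta)t+b(0,x)$, the last summand is an affine function of $t$, and hence of $u=t+x$. Therefore $\Tr(\eta\kappa u^{-1})$ agrees with an affine function on the coset $x+z+W$, which does not contain $0$. Again Lemma~\ref{coset} gives $|W|\le2\sqrt q$, a contradiction.
\end{proof}

\begin{remark}
The weights of the code associated with $\cX$ can be read off from the construction. Let $\nu=2\sqrt{2q}$ and $\cT=\cX\setminus\cH$, and let $\tau_i$ be the number of lines meeting $\cX$ in exactly $i$ points. A point of $\cT$ lies on $(q+2)/2$ secant lines and on $q/2$ external lines. By \eqref{factor}, distinct points $P_{z+w},P_{z+w'},P_{z+w''}$ are collinear if and only if $w+w'+w''=0$. Hence, of the lines joining two points of $\cT$, the $\nu-1$ through $P_z$ meet $\cT$ twice and the other $(\nu-1)(\nu-2)/6$ meet it three times. It follows that
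\begin{align*}
\tau_3&=\frac{\nu(q+2)}2+\frac{(\nu-1)(\nu-2)}6, &
\tau_2&=\frac{(q+2)(q+1-\nu)}2+\nu-1,\\
\tau_1&=\frac{\nu q-(\nu-1)(\nu+2)}2, &
\tau_0&=q^2+q+1-\tau_1-\tau_2-\tau_3 .
\end{align*}
The code has $(q-1)\tau_i$ words of weight $|\cX|-i$, for $0\le i\le3$.
\end{remark}

\begin{remark}
For a fixed $g$, the choices for $W$ correspond to the maximal totally isotropic subspaces of the symplectic space $z^\perp/R$, which has dimension $m-5$. Their number is $\prod_{i=1}^{(m-5)/2}(2^i+1)\ge2^{(m-3)(m-5)/8}$, and different choices give different sets $\cX$. Since $\PG(2,q)$ has fewer than $mq^8$ collineations, the number of pairwise inequivalent complete NMDS-sets of size $q+2\sqrt{2q}+2$ grows faster than any power of $q$.
\end{remark}

\end{document}
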